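\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathcal S}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mY}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ipv}[1]{(\!(#1)\!)}

\begin{document}

\title{On the failure of ensemble equivalence for the reversible 3D Navier-Stokes equations as the cutoff is removed}
\author{Claude}
\date{Autonomous unpublished manuscript}
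\maketitle

\begin{abstract}
Stationary statistics of the Galerkin approximations of the 3D periodic Navier-Stokes equations are compared with those of Gallavotti's reversible equations, in which a variable viscosity keeps the enstrophy constant. Gallavotti conjectured that, as the cutoff is removed, the two agree on every observable that depends on finitely many Fourier modes. It is proved that this conjecture is false. Agreement forces the limiting statistical solution to be carried by strong solutions of constant enstrophy, and for an open dense set of forces all such solutions are steady. Moreover, for every small viscosity, a force with an attracting periodic orbit is constructed for which agreement fails on a finite set of modes independent of the viscosity. No regularity hypothesis is used.
\end{abstract}

\section{Introduction}

This work concerns the question of whether the viscosity in the three-dimensional Navier-Stokes equations can be replaced by a time-reversible thermostat without changing the stationary statistics of the flow. The domain is the periodic cube, the force is independent of time, and the statistics are those of the Galerkin approximations in the limit of infinitely many modes.

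In equilibrium statistical mechanics, fixing the energy and fixing the temperature lead to the same averages of local observables in the thermodynamic limit. Gallavotti \cite{G96} proposed an analogous principle for fluids (see also the earlier constrained model of She and Jackson \cite{SJ}). One may either fix the viscosity $\nu$, or replace it by a multiplier that makes the enstrophy a constant of motion. The second system is reversible, which is the basic requirement of the fluctuation theorem. The two systems are matched by setting the conserved enstrophy equal to the mean enstrophy of the viscous flow.

Three forms of the principle are listed in \cite{G22}. Conjecture 1, the original one, concerns the limit $\nu\to0$ with a fixed cutoff $N$. Conjecture 2 concerns the limit $N\to\infty$ with fixed viscosity, in which the Navier-Stokes equations themselves are recovered. It asserts that, for every $\nu$, the two systems give the same limiting average to each function of finitely many Fourier modes. It is meant to cover periodic as well as chaotic attractors, and it is also stated in \cite{G19,G20,G25}. We refer to it as the \emph{equivalence conjecture}. Conjecture 3, introduced in \cite{MBCGL}, restricts this assertion to wavenumbers below $c_\nu k_\nu$, where $k_\nu$ is the Kolmogorov wavenumber and $c_\nu$ has a positive limit as $\nu\to0$.

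The evidence so far has been numerical. Jaccod and Chibbaro \cite{JC} found good agreement between the two systems, and a variant with fixed energy was studied in \cite{SDNKT}. Margazoglou \textit{et al.} \cite{MBCGL} found agreement at large scales and discrepancies at small scales, and they proved a priori bounds for the reversible system. In \cite{G22} these discrepancies are regarded as inconclusive and the conjecture is left open. We know of no earlier proof or disproof of it in an unsteady regime.

We disprove the equivalence conjecture. Theorem \ref{rigid} shows that it can hold only if the limit of the viscous statistics is carried by strong solutions whose enstrophy is constant in time. Theorem \ref{generic} shows that, for every viscosity and an open dense set of forces, each such solution is steady. There is no restriction on the size of the force, so for generic forces the conjecture fails in every unsteady regime, turbulent or not (Corollary \ref{cor}). Theorem \ref{example} gives counterexamples that are reached from open sets of initial data. They exist for every $\nu\leq1$, their forces tend to a fixed force as $\nu\to0$, and the failure occurs on a fixed set of modes while $k_\nu\to\infty$. Hence Conjecture 3 cannot hold with $c_\nu$ bounded below locally uniformly in the force. We do not decide Conjecture 3 for a force held exactly fixed, nor Conjecture 1.

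Several known ideas enter the proofs. Measures on trajectory spaces are due to Vishik and Fursikov \cite{VF}, and we use them in the form given in \cite{FRT}. To see that a limit of such measures is carried by solutions, we follow the argument of Bronzi and Rosa \cite{BR} for the Navier-Stokes-$\alpha$ model. The generic result combines the squeezing property \cite{FT79}, a parameter count of the kind used in embedding theorems \cite{SYC}, and oscillating fields with a prescribed mean stress, as in \cite{DS}. A related question, on unsteady planar solutions with constant energy and enstrophy, is discussed in \cite{TZ}. The example starts from the instability of Kolmogorov flow \cite{MS,Y}. For aspect ratios close to one, the corresponding bifurcation was shown to be supercritical in \cite{MM}; we compute the case that we need. Computer-assisted constructions of other periodic solutions are given in \cite{AK,BBLV}.

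Section \ref{prelim} contains the notation, the precise form of the conjecture, and some estimates for solutions with bounded enstrophy. The main results are stated and proved in Section \ref{main}, whose three parts treat the limit of the invariant measures, the generic forces, and the periodic orbit.

\section{Preliminaries}\label{prelim}

\subsection{Functional setting}

We work on $\mathbb T^3=(\R/2\pi\Z)^3$, and $\int$ with no measure indicated denotes the average over $\mathbb T^3$. Let $H$ and $V$ be the spaces of divergence-free vector fields with zero mean in $L^2$ and $H^1$, respectively. We write
\[
(u,v)=\int u\cdot v,\quad |u|^2=(u,u),\qquad \ipv{u,v}=\int\nabla u:\nabla v,\quad \|u\|^2=\ipv{u,u},
\]
and extend these products bilinearly to complex fields. The \textbf{enstrophy} of $u$ is $\|u\|^2$, and $|u|\leq\|u\|$. The space $H$ with its weak topology is denoted by $H_w$. Let $\mathbb P$ be the Leray projector, $A=-\Delta$ the Stokes operator, $B(u,v)=\mathbb P(u\cdot\nabla v)$, and $P_K$ the projector onto the Fourier modes with $|k|\leq K$.

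For $\nu>0$ and $f\in H$, the Navier-Stokes equations read
\begin{equation}\label{NS}
\partial_tu+\nu Au+B(u,u)=f.
\end{equation}
A \textbf{complete solution} is a function $u\in C(\R;H_w)\cap L^2_{loc}(\R;V)$ that satisfies \eqref{NS} in the sense of distributions. If $u$ solves \eqref{NS} with viscosity $1$ and force $f$, then
\begin{equation}\label{scale}
t\mapsto\nu u(\nu t)\quad\text{solves \eqref{NS} with viscosity $\nu$ and force $\nu^2f$.}
\end{equation}

\subsection{The two ensembles}

The irreversible and the reversible systems with cutoff $N$ are the following equations on $P_NH$:
\begin{gather}
\partial_tu+\nu Au+P_NB(u,u)=P_Nf,\label{INS}\\
\partial_tu+\alpha(u)Au+P_NB(u,u)=P_Nf,\qquad \alpha(u)=\frac{(f-B(u,u),Au)}{|Au|^2}.\label{RNS}
\end{gather}
The enstrophy is conserved by \eqref{RNS}. An invariant probability measure $\mu_N$ of \eqref{INS} is carried by the global attractor of \eqref{INS}, which lies in the ball $|u|\leq|f|/\nu$. By the energy equation, its mean enstrophy is
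\begin{equation}\label{DN}
D_N:=\int\|u\|^2\,d\mu_N=\frac1\nu\int(f,u)\,d\mu_N\leq\frac{|f|^2}{\nu^2}.
\end{equation}
The Kolmogorov wavenumber is $k_\nu=(D_N/\nu^2)^{1/4}$.

In the equivalence conjecture, $f$ has finitely many modes and $\mu_N$ describes the time averages of \eqref{INS} for a set of initial data of positive volume. The claim is that each such $\mu_N$ corresponds to a measure $\gamma_N$ of the same kind for \eqref{RNS}, on the surface $\|u\|^2=D_N$, with
\begin{equation}\label{equiv}
\lim_{N\to\infty}\Big(\int O\,d\mu_N-\int O\,d\gamma_N\Big)=0
\end{equation}
for every observable $O$ depending on finitely many modes. We will contradict the following weaker property, in which $\gamma_N$ need not be invariant.

\begin{definition}\label{def}
Let $(\mu_N)$ be invariant probability measures of \eqref{INS}, with $N\to\infty$ along some sequence. We say that $(\mu_N)$ has the \textbf{equivalence property at level $K$} if there are probability measures $\gamma_N$, carried by $\{u\in P_NH:\|u\|^2=D_N\}$, such that \eqref{equiv} holds whenever $O$ is a polynomial in $P_Ku$.
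\end{definition}

All these measures are carried by the ball $|u|\leq|f|/\nu$. Therefore \eqref{equiv} then extends to all continuous functions of $P_Ku$.

\subsection{Solutions with bounded enstrophy}

In this subsection $\nu=1$. For $|f|\leq R$, let $\mS(f,R)$ be the set of complete solutions with $\|u(t)\|\leq R$ for all $t$. The next lemma collects classical facts on strong solutions and their analyticity in time; see \cite{FT79} and \cite{CF}.

\begin{lemma}\label{classical}
Every $u\in\mS(f,R)$ is a strong solution, satisfies the energy equality, and is analytic in time with values in $D(A)$, with $\sup_t|A\partial_t^ju|\leq C(R,j)$ for all $j\geq0$. Consequently, if $f_n\to f$ in $H$ and $u_n\in\mS(f_n,R)$, then a subsequence of $(u_n)$ converges in $C^1_{loc}(\R;V)$ to an element of $\mS(f,R)$.
\end{lemma}

For a field $u$ on $\R\times\mathbb T^3$, set
\[
[u]_k=\sup_t|\hat u(t,k)|+\sup_t|\partial_t\hat u(t,k)|,\qquad k\in\Z^3.
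\]
If $u$ is bounded in $H$ and $\partial_tu+Au=g$ on $\R$, then Duhamel's formula gives the first of the inequalities
\begin{equation}\label{duh}
[u]_k\leq|k|^{-2}[g]_k,\qquad [B(u,v)]_k\leq|k|\,([u]*[v])_k.
\end{equation}
The second one follows by writing $B$ in divergence form.

\begin{lemma}\label{wiener}
There is $\Lambda=\Lambda(R)$ such that $\sum_k[u]_k\leq\Lambda$ for all $u\in\mS(f,R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{classical}, $u\otimes u$ and its time derivative are bounded in $H^2$. Hence $[u]_k\leq|k|^{-2}|\hat f(k)|+C|k|^{-3}$, and the first term on the right is bounded in $\ell^1$. Thus $[u]$ is bounded in $\ell^{8/7}$, and $[u]*[u]$ is bounded in $\ell^{4/3}$. Since $|k|^{-1}\in\ell^4(\Z^3\setminus\{0\})$, the result follows from \eqref{duh} and H\"older's inequality.
\end{proof}

We also need to count approximate solutions. The proof is the usual squeezing argument.

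\begin{lemma}\label{cover}
For every $\Lambda>0$ there are $C_0$ and $d$ with the following property. Let $f_0\in H$ and $0<\eta<1$. The set of all $y\in C^1(\R;V)$ such that
\[
\|y(t)\|_{L^\infty}\leq\Lambda,\qquad\|\partial_ty+Ay+B(y,y)-f_0\|_{V'}\leq\eta,\qquad\forall t\in\R,
\]
can be divided into at most $C_0\eta^{-d}$ classes, in such a way that $\sup_{0\leq t\leq1}|y(t)-y'(t)|\leq C_0\eta$ whenever $y$ and $y'$ are in the same class.
\end{lemma}

\begin{proof}
The difference $e$ of two such functions satisfies $\|\partial_te+Ae\|_{V'}\leq2\Lambda|e|+2\eta$. Energy estimates for $e$ and for $(I-P_n)e$ give, with $C=C(\Lambda)$,
\begin{equation}\label{squeeze}
\sup_{0\leq t\leq1}|e(t)|\leq C(|e(0)|+\eta),\qquad|(I-P_n)e(1)|\leq\frac Cn(|e(0)|+\eta).
\end{equation}
Fix $n\geq8C$. The set $X$ of all values $y(0)$ has diameter at most $2\Lambda$ in $H$. By translation in time, it is also the set of all values $y(1)$.

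Suppose that $y(0)$ ranges over a set of diameter at most $r$, where $r\geq\eta$. Then $P_ny(1)$ and $(I-P_n)y(1)$ range over sets of diameters at most $2Cr$ and $r/4$, respectively. So the values $y(1)$ are covered by $J=J(\Lambda)$ sets of diameter at most $r/2$. By iteration, $X$ is covered by $C\eta^{-d}$ sets of diameter at most $\eta$, with $d=\log_2J$. The first inequality in \eqref{squeeze} finishes the proof.
\end{proof}

\section{Failure of the equivalence as the cutoff is removed}\label{main}

\subsection{Limits of invariant measures}

We first pass to the limit in the irreversible ensemble. The space $C(\R;H_w)$ is given the topology of uniform weak convergence on compact intervals.

\begin{proposition}\label{limit}
Let $\nu>0$ and $f\in H$, and let $(\mu_N)$ be invariant probability measures of \eqref{INS}. There is a probability measure $\rho$ on $C(\R;H_w)$, invariant under time translations and carried by complete solutions, such that, along a subsequence,
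\begin{equation}\label{conv}
\mu_N\to\mu\ \text{ weakly as measures on }H_w,\qquad D_N\to D:=\frac1\nu\int(f,u)\,d\mu,
\end{equation}
where $\mu$ is the law of $u(0)$ under $\rho$.
\end{proposition}

\begin{proof}
Let $\mU_N$ be the set of solutions of \eqref{INS} that are defined and bounded on $\R$. The flow is invertible on the attractor, so $\mu_N$ is the law of $u(0)$ under a translation invariant measure $\rho_N$ on $\mU_N$. For a constant $C$ independent of $N$, the set $\mU_N$ is contained in the set $\mY$ of those $u\in C(\R;H_w)$ for which
\[
|u(t)|\leq\frac{|f|}\nu,\quad\int_s^t\|u\|^2\,dt'\leq C(1+t-s),\quad\|u(t)-u(s)\|_{H^{-3}}\leq C(t-s),\quad\forall s<t.
\]
By the Arzel\`a-Ascoli Theorem and lower semicontinuity, $\mY$ is compact and metrizable. Since $|(I-P_K)u|\leq\|u\|/K$, convergence in $\mY$ implies convergence in $L^2_{loc}(\R;H)$, which suffices to pass to the limit in the nonlinear term. So the set $\mU$ of complete solutions in $\mY$ is closed, and it contains every limit point of a sequence $u_N\in\mU_N$. By compactness, $\sup_{u\in\mU_N}\dist(u,\mU)\to0$.

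Let $\rho$ be a weak limit of a subsequence of $(\rho_N)$. It is translation invariant, and $\int\dist(u,\mU)\,d\rho=0$, so that $\rho(\mU)=1$. Finally, \eqref{conv} follows from the continuity of $u\mapsto u(0)$ and from \eqref{DN}.
\end{proof}

The enstrophy is not a function of finitely many modes, so \eqref{equiv} does not apply to it. However, it dominates such functions, and this gives a one-sided constraint.

\begin{lemma}\label{oneside}
If $(\mu_N)$ satisfies \eqref{conv} and has the equivalence property at level $K$, then $\|P_Ku\|^2\leq D$ for $\mu$-almost every $u$.
\end{lemma}

\begin{proof}
Take $O(u)=(\|P_Ku\|^2-D)_+$. Then $\int O\,d\gamma_N\leq(D_N-D)_+\to0$, and hence $\int O\,d\mu=0$.
\end{proof}

In three dimensions, part of the mean enstrophy might escape to infinite wavenumbers as $N\to\infty$. The same constraint excludes this.

\begin{theorem}\label{rigid}
Suppose that $(\mu_N)$ has the equivalence property at every level, and let $\rho$ and $D$ be as in Proposition \ref{limit}. Then $\rho$-almost every $u$ is a strong solution of \eqref{NS} with $\|u(t)\|^2=D$ for all $t\in\R$.
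\end{theorem}

\begin{proof}
Letting $K\to\infty$ in Lemma \ref{oneside}, we get $\|u\|^2\leq D$ for $\mu$-almost every $u$. By translation invariance, $\rho$-almost every trajectory satisfies this bound at all rational times, and then at all times by weak continuity. By Lemma \ref{classical} and \eqref{scale}, such a trajectory is a strong solution, is continuous in $V$, and satisfies the energy equality. Integrating that equality on $[0,1]$ with respect to $\rho$ gives
\[
\nu\int\|u\|^2\,d\mu=\int(f,u)\,d\mu=\nu D.
\]
Thus $\|u\|^2=D$ for $\mu$-almost every $u$. Almost surely, this identity holds at all rational times, and by continuity at all times.
\end{proof}

\subsection{Generic forces}

A force with a continuous symmetry can sustain travelling waves, which have constant enstrophy. We now show that generic forces admit no unsteady solution of constant enstrophy. We take $\nu=1$ until Theorem \ref{generic}.

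The plan is to add to the force a small term of high frequency $\lambda$. This term changes the relation between the enstrophy and the large scales at order $\lambda^{-6}$, in a way that we can prescribe. It changes the dynamics of the large scales only at order $\lambda^{-7}$. There will be too few large-scale trajectories to compensate for all the prescribed changes.

Fix $R$, $L$, a trigonometric polynomial $f_0\in H$, and vectors $\kappa_1,\dots,\kappa_M\in\Z^3\setminus\{0\}$ of distinct lengths. Write $\hat\kappa_j=\kappa_j/|\kappa_j|$. Let $a_j$ be $\mathbb C^3$-valued trigonometric polynomials, with modes in $|k|\leq L$, such that
\[
a_j\cdot\bar a_j\equiv1,\qquad\kappa_j\cdot a_j\equiv0,\qquad\dv a_j\equiv0.
\]
For a large integer $\lambda$, put $\varepsilon=\lambda^{-3}$ and
\begin{equation}\label{pert}
w_j=\varepsilon\re\big(a_je^{i\lambda\kappa_j\cdot x}\big),\qquad w=\sum_{j=1}^Mw_j,\qquad f=f_0+Aw+B(w,w).
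\end{equation}
Then $w_j\in V$ and $|f-f_0|=O(\lambda^{-1})$.

\begin{lemma}\label{response}
Suppose that $|f|\leq R$ and $u\in\mS(f,R)$. Set $v=u-w$ and $y=P_{\lambda/8}u$. For large $\lambda$, the following hold uniformly in $t$, $u$ and the $a_j$.
\begin{itemize}
\item[(i)] We have $\|y\|_{L^\infty}\leq\Lambda(R)$, $\|y\|_{C^2}=O(1)$, and
\[
\|\partial_ty+Ay+B(y,y)-f_0\|_{V'}=O(\lambda^{-7}).
\]
\item[(ii)] For each fixed real scalar trigonometric polynomial $\chi$,
\[
(\partial_tv+B(v,v),\chi w_j)=\frac{\varepsilon^2}2\int\chi\,(y\cdot\hat\kappa_j)^2+O(\lambda^{-7}).
\]
\item[(iii)] With $q(y)=\frac12\sum_j\int(y\cdot\hat\kappa_j)^2$,
\[
\|u\|^2=\|w\|^2+\|y\|^2-\varepsilon^2q(y)-\varepsilon^2\sum_j\int\re(a_j\otimes\bar a_j):\nabla y+O(\lambda^{-7}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The field $v$ solves
\begin{equation}\label{veq}
\partial_tv+Av+B(v,v)+B(v,w)+B(w,v)=f_0,
\end{equation}
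so \eqref{duh} gives
\begin{equation}\label{vk}
[v]_k\leq|k|^{-2}|\hat f_0(k)|+|k|^{-1}\big([v]*[v]+2[v]*[w]\big)_k.
\end{equation}
Let $N_s=\sum_k|k|^s[v]_k$. Lemma \ref{wiener} gives $N_0\leq C$, and then \eqref{vk} gives $N_{s+1}\leq C(1+N_s+\varepsilon\lambda^s)$ for $s=0,1,2,3$. Hence
\begin{equation}\label{N4}
N_4\leq C,\qquad\sum_{|k|>\lambda/40}[v]_k\leq C\lambda^{-4}.
\end{equation}
Together with Lemma \ref{wiener}, this proves the first two bounds in (i).

The intermediate frequencies are much smaller. Let $m_j$ be the sum of $[v]_k$ over the shell
\[
\Sigma_j=\{k:\ j\lambda/40<|k|\leq(1-j/40)\lambda\},\qquad1\leq j\leq5.
\]
The fields $f_0$ and $w$ have no modes in these shells. If $k\in\Sigma_{j+1}$ and $|p|\leq\lambda/40$, then $k-p\in\Sigma_j$. Therefore \eqref{vk} and \eqref{N4} yield
\[
m_1\leq C\lambda^{-4},\qquad m_{j+1}\leq C\lambda^{-1}\big(m_j+\lambda^{-8}+\varepsilon\lambda^{-4}\big),
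\]
and so $m_5\leq C\lambda^{-8}$. We may thus write
\begin{equation}\label{split}
v=y+m+z,\quad z=(I-P_{7\lambda/8})v,\quad\sum_k[m]_k\leq C\lambda^{-8},\quad\sum_k[z]_k\leq C\lambda^{-4}.
\end{equation}

Apply $P_{\lambda/2}$ to \eqref{veq}. This projector leaves $B(y,y)$ unchanged and annihilates the products of $y$ with $z$ or $w$. The other tensor products that occur are $O(\lambda^{-7})$ in $L^\infty$, and $\partial_tm+Am$ is $O(\lambda^{-7})$ in $V'$. This completes the proof of (i).

Next we identify $z$. The fields $B(w,y)$ and
\[
B(y,w)-y\cdot\nabla w=-\nabla\Delta^{-1}\dv(w\cdot\nabla y)
\]
are $O(\varepsilon)$ in $L^2$ and have only frequencies above $\lambda/2$. Hence they are $O(\lambda^{-4})$ in $H^{-1}$. Applying $I-P_{\lambda/2}$ to \eqref{veq} and using \eqref{split}, we obtain $-\Delta z=-y\cdot\nabla w+O(\lambda^{-4})$ in $H^{-1}$. Define
\[
\zeta=\sum_j(\lambda|\kappa_j|)^{-2}\,y\cdot\nabla w_j.
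\]
Since $y$ is bounded in $C^2$, the field $-\Delta\zeta-y\cdot\nabla w$ is also $O(\varepsilon)$ in $L^2$, with frequencies above $\lambda/2$. It follows that
\begin{equation}\label{corrector}
\|z+\zeta\|_{H^1}=O(\lambda^{-4}).
\end{equation}

To prove (ii), let $h=\chi w_j$. Since $\dv h=O(\varepsilon)$, we have $\nabla(h-\mathbb Ph)=O(\varepsilon)$. By \eqref{split}, $(\partial_tv,h)=(\partial_tz,h)=O(\lambda^{-7})$. Now insert \eqref{split} in $(v\cdot\nabla v,\mathbb Ph)$. The term $y\cdot\nabla y$ contributes nothing. The term $z\cdot\nabla y$ contributes $O(\lambda^{-7})$, and so do $z\cdot\nabla z$ and the terms containing $m$, after an integration by parts. Using \eqref{corrector} and $\|y\cdot\nabla h\|_{H^{-1}}=O(\varepsilon)$, we are left with
\[
(\partial_tv+B(v,v),h)=-(y\cdot\nabla h,z)+O(\lambda^{-7})=(y\cdot\nabla h,\zeta)+O(\lambda^{-7}).
\]
Substitute here
\[
y\cdot\nabla w_j=\varepsilon\lambda(y\cdot\kappa_j)\re(ia_je^{i\lambda\kappa_j\cdot x})+O(\varepsilon).
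\]
Each product with a nonzero phase $\lambda(\kappa_i\pm\kappa_j)\cdot x$ contributes $O(\varepsilon^2/\lambda)$, by one integration by parts. The remaining products give (ii).

The same computation and \eqref{corrector} give $\|z\|^2=\varepsilon^2q(y)+O(\lambda^{-7})$, so that
\[
\|v\|^2=\|y\|^2+\varepsilon^2q(y)+O(\lambda^{-7}).
\]
Finally, test \eqref{veq} with $w$ and use (ii) with $\chi=1$. Since $\nabla(v-y)=O(\lambda^{-3})$ by \eqref{N4}, and $y$ is bounded in $C^2$, we find
\begin{align*}
\ipv{v,w}&=-(\partial_tv+B(v,v),w)-\int w\otimes w:\nabla v\\
&=-\varepsilon^2q(y)-\frac{\varepsilon^2}2\sum_j\int\re(a_j\otimes\bar a_j):\nabla y+O(\lambda^{-7}).
\end{align*}
Expanding $\|w+v\|^2$ gives (iii).
\end{proof}

Let $\mT$ be the countable family of fields
\begin{equation}\label{tests}
g=|\xi|\,b\,\sin(\xi\cdot x+\varphi),
\end{equation}
where $\xi\in\Z^3\setminus\{0\}$, $\varphi\in\{0,\pi/2\}$, and $b$ is a unit vector orthogonal to $\xi$ and parallel to an integer vector. The span of $\mT$ is dense in $H$. Given $g_1,\dots,g_M\in\mT$ and $\delta>0$, consider the following closed condition on a trajectory:
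\begin{equation}\label{nondeg}
\operatorname*{osc}_{0\leq t\leq1}\ \sum_{j=1}^Mc_j(g_j,u(t))\geq\delta|c|,\qquad\forall c\in\R^M.
\end{equation}
It says that $u$ moves in at least $M$ independent directions. We first treat large $M$.

\begin{proposition}\label{highrank}
Let $d$ be given by Lemma \ref{cover} for $\Lambda=\Lambda(R)$. Let $M>7d$, $g_1,\dots,g_M\in\mT$ and $\delta>0$. The set of forces $f$, with $|f|\leq R$, for which some $u\in\mS(f,R)$ has constant enstrophy and satisfies \eqref{nondeg}, is closed and nowhere dense in $H$.
\end{proposition}

\begin{proof}
The set is closed by Lemma \ref{classical}. Suppose that its interior is not empty, and choose a trigonometric polynomial $f_0$ in the interior. Write $g_j$ as in \eqref{tests}, and choose nonzero integer vectors $\kappa_j$ parallel to $\xi_j\times b_j$, of distinct lengths. For $\theta\in[0,1/2]^M$, let
\[
a_j=\cos\vartheta_j\,\frac{\xi_j}{|\xi_j|}+\sin\vartheta_j\,b_j\,e^{i(\xi_j\cdot x+\varphi_j)},\qquad\text{where }\cos\vartheta_j\sin\vartheta_j=\theta_j.
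\]
These amplitudes are admissible in \eqref{pert}, and an integration by parts gives
\[
\int\re(a_j\otimes\bar a_j):\nabla y=\theta_j(g_j,y).
\]
For large $\lambda$ and every $\theta$, the force \eqref{pert} belongs to our set. Choose a corresponding solution $u^\theta$, and let $y^\theta=P_{\lambda/8}u^\theta$. By Lemma \ref{response}(iii), the function
\begin{equation}\label{almostconst}
t\mapsto\|y^\theta\|^2-\varepsilon^2q(y^\theta)-\varepsilon^2\sum_j\theta_j(g_j,y^\theta)
\end{equation}
has oscillation $O(\lambda^{-7})$.

By Lemmas \ref{response}(i) and \ref{cover}, the cube $[0,1/2]^M$ can be divided into $O(\lambda^{7d})$ classes such that $|y^\theta-y^{\theta'}|=O(\lambda^{-7})$ on $[0,1]$ within each class. The expression \eqref{almostconst} is Lipschitz in $y^\theta$ for the norm of $H$, because these fields are bounded in $C^2$. Subtract \eqref{almostconst} for two parameters of the same class. Since $(g_j,y^\theta)=(g_j,u^\theta)$, condition \eqref{nondeg} gives
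\[
\varepsilon^2\delta\,|\theta-\theta'|=O(\lambda^{-7}).
\]
So the cube is covered by $O(\lambda^{7d})$ sets of diameter $O(\lambda^{-1})$. As $M>7d$, this is impossible for large $\lambda$.
\end{proof}

It remains to exclude solutions that move in finitely many directions. Let $\mE(u)$ be the subspace of $C([0,1])$ spanned by the constants and the functions $t\mapsto(g,u(t))$, $g\in H$.

\begin{proposition}\label{lowrank}
Let $M\geq1$, $g_1,\dots,g_M\in\mT$ and $\delta>0$. The set of forces $f$, with $|f|\leq R$, for which some $u\in\mS(f,R)$ satisfies \eqref{nondeg} and $\dim\mE(u)\leq M+1$, is closed and nowhere dense in $H$.
\end{proposition}

\begin{proof}
Closedness follows from Lemma \ref{classical}, since linear independence is an open condition. Suppose again that the interior contains a trigonometric polynomial $f_0$. We use \eqref{pert} with three waves, taking $\kappa_j=je_j$ and constant unit vectors $a_j\perp e_j$, $j=1,2,3$. Let $u^\lambda$ be corresponding solutions. A subsequence converges in $C([0,1];V)$ to some $u\in\mS(f_0,R)$, which also satisfies \eqref{nondeg} and $\dim\mE(u)\leq M+1$.

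The functions $1,(g_1,u^\lambda),\dots,(g_M,u^\lambda)$ form a basis of $\mE(u^\lambda)$. By \eqref{nondeg}, the coordinates in this basis are controlled by the supremum norm, uniformly in $\lambda$. So a uniform limit of elements of $\mE(u^\lambda)$ belongs to $\mE(u)$.

By \eqref{veq}, the left side of the identity in Lemma \ref{response}(ii) equals
\[
(f_0-Av-B(v,w)-B(w,v),\chi w_j).
\]
This is a continuous affine function of $u^\lambda(t)\in H$, so it belongs to $\mE(u^\lambda)$. Dividing by $\varepsilon^2$ and letting $\lambda\to\infty$, we see that $\int\chi u_j^2\in\mE(u)$ for each component $u_j$ of $u$. Taking Fej\'er kernels for $\chi$, we conclude that
\[
u_j(\cdot,x)^2\in\mE(u),\qquad\forall x\in\mathbb T^3,\ j=1,2,3.
\]
On the other hand, the functions $u_j(\cdot,x)$ belong to $\mE(u)$ and, together with the constants, span it. Hence $\mE(u)$ has a basis $1,\beta_1,\dots,\beta_M$ with $\beta_i^2\in\mE(u)$ for all $i$.

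By induction on the degree, every monomial in the $\beta_i$ is a linear combination of square-free monomials. So the algebra generated by the $\beta_i$ is finite dimensional, and each $\beta_i$ satisfies a nontrivial polynomial equation. Being continuous, $\beta_i$ is constant. This is a contradiction.
\end{proof}

To obtain an open set of forces, we must also control solutions that stay close to a steady state. We call $u\in D(A)$ \textbf{hyperbolic} if the operator $A+B(u,\cdot)+B(\cdot,u)$ has no eigenvalue on the imaginary axis.

\begin{lemma}\label{hyp}
The forces for which all steady states are hyperbolic form an open dense subset of $H$.
\end{lemma}

\begin{proof}
Hyperbolicity is an open condition in $D(A)$. To see that it is dense, fix $u\in D(A)$. The operator $T=B(u,\cdot)+B(\cdot,u)$ is bounded from $V$ to $H$. On the complexification of $H\otimes H$, set
\[
\mathbf A=A\otimes I+I\otimes A,\qquad\mathbf T=T\otimes I+I\otimes T.
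\]
Then $\mathbf T\mathbf A^{-1/2}$ is bounded, so $\mathbf T\mathbf A^{-1}$ is compact. Hence $\mathbf A+s\mathbf T$ is injective for all real $s$ outside a discrete set. If $A+sT$ has an eigenvector $\phi$ with imaginary eigenvalue, then $\phi\otimes\bar\phi$ is in the kernel of $\mathbf A+s\mathbf T$. Thus $su$ is hyperbolic for some $s$ arbitrarily close to $1$.

By \cite{FT77}, the map $u\mapsto Au+B(u,u)$ is a proper Fredholm map of index zero from $D(A)$ to $H$, and its regular values are dense. Properness gives the openness in the statement. Near a regular value there are finitely many steady states, each depending on the force through a local diffeomorphism. Pulling back the open dense set of hyperbolic fields by these maps gives the density.
\end{proof}

\begin{theorem}\label{generic}
For every $\nu>0$ there is an open dense set $\mG_\nu\subset H$ such that, for $f\in\mG_\nu$, equation \eqref{NS} has finitely many steady states, and these are its only complete solutions of constant enstrophy.
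\end{theorem}

\begin{proof}
By \eqref{scale}, we may assume that $\nu=1$ and put $\mG_\nu=\nu^2\mG_1$. Let $\mG_1$ be the set of forces for which all steady states are hyperbolic and all complete solutions of constant enstrophy are steady. For such a force the steady states are isolated and form a compact set, so they are finite in number.

Let $u$ be an unsteady complete solution of constant enstrophy, for some force $f$. Then $u\in\mS(f,R)$ for an integer $R\geq|f|$, and after a time translation $\dim\mE(u)\geq2$. If this dimension is infinite, then for every $M$ condition \eqref{nondeg} holds with suitable $g_j\in\mT$ and a rational $\delta$. If it equals $M+1$, then the same is true for this $M$. Hence $f$ lies in one of countably many sets of the types in Propositions \ref{highrank} and \ref{lowrank}. By Lemma \ref{hyp} and Baire's Theorem, $\mG_1$ is dense.

Suppose that $\mG_1$ is not open. By Lemma \ref{hyp}, there are then forces $f_n\to f\in\mG_1$ with unsteady complete solutions $u_n$ of constant enstrophy. Averaging the energy equality in time gives $\|u_n\|\leq|f_n|$. Let $c_n=\sup_t|\partial_tu_n|>0$, and translate time so that $|\partial_tu_n(0)|\geq c_n/2$. By Lemma \ref{classical}, a subsequence of $(u_n)$ converges to a complete solution of constant enstrophy for $f$, that is, to a steady state $u_*$.

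The functions $\partial_tu_n/c_n$ solve the equations linearized about $u_n$ and are bounded in $H$ on $\R$. Since the $u_n$ are bounded in $D(A)$, these functions are bounded in $V$, and their time derivatives are bounded in $V'$. A subsequence therefore converges in $C_{loc}(\R;H)$ to a nonzero solution, bounded on $\R$, of the equation linearized about $u_*$. This contradicts the hyperbolicity of $u_*$.
\end{proof}

Theorems \ref{rigid} and \ref{generic} combine into the following statement about the two ensembles.

\begin{corollary}\label{cor}
Let $\nu>0$ and $f\in\mG_\nu$. If $(\mu_N)$ has the equivalence property at every level, then each limit point of $(\mu_N)$ is a finite convex combination of Dirac measures at steady states of \eqref{NS}.
\end{corollary}

\begin{remark}
Since $\mG_\nu$ is open, the forces with finitely many modes are dense in it. The steady case cannot be excluded from the corollary: if $u\neq0$ is a steady state of \eqref{INS}, then $\alpha(u)=\nu$, and the Dirac measure at $u$ is invariant for both \eqref{INS} and \eqref{RNS}.
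\end{remark}

\subsection{An attracting periodic orbit}

We now construct an unsteady attractor that violates the conclusion of Lemma \ref{oneside} at a fixed level. We take $\nu=1$ until Theorem \ref{example}. Consider the fields
\begin{equation}\label{base}
\begin{gathered}
u_*=(U(x_2),0,W(x_1,x_2)),\qquad U=\Psi',\\
\Psi=s\cos2x_2+\tau\sin4x_2,\qquad W=G\sin x_2+\eta\cos(x_1+l_*x_2).
\end{gathered}
\end{equation}
Each is a steady state for the force
\begin{equation}\label{force}
f=(-U'',\,0,\,-\Delta W+U\partial_1W).
\end{equation}
The parameter $s$ produces an instability, and a small $\tau$ makes it oscillatory. A small $\eta$, with a suitable integer $l_*$, makes the oscillation visible in the enstrophy. The amplitude $G$ is arbitrary and makes the Reynolds number large.

For flows independent of $x_3$, the first two components solve the planar equations and the third is a passive scalar. Write the planar perturbation as $(\partial_2\psi,-\partial_1\psi)$. Then
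\[
-\Delta\partial_t\psi+\mL\psi+\tfrac12Q(\psi,\psi)=0,\qquad\mL\psi=\Delta^2\psi+Q(\Psi,\psi),
\]
where the symmetric bilinear map $Q$ has the Fourier coefficients
\begin{equation}\label{Q}
Q(\psi,\chi)_k=\sum_{p+q=k}(p_1q_2-p_2q_1)(|q|^2-|p|^2)\,\psi_p\chi_q.
\end{equation}
For a function whose modes have the form $(1,2n)$, we index the coefficients by $n\in\Z$, and we put $K_n=1+4n^2$. By an eigenvalue we mean the exponent $\sigma$ of a solution $e^{\sigma t}\Phi(x)$ of the linearized equations.

\begin{lemma}\label{spectrum}
There is $s_c>0$, with $25/6<s_c^2<21/5$, such that the following holds for $s=s_c$, $\tau=\eta=0$ and every $G$. The only eigenvalue with $\re\sigma\geq0$ of the three-dimensional linearization about $u_*$ is $\sigma=0$. It occurs only for the wavenumbers $(k_1,k_3)=(\pm1,0)$, and it is algebraically simple for each of them. For $k_1=1$, the stream function of the planar part of the eigenvector has the coefficients $\phi_n=\zeta_n/(K_n-4)$, where
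\begin{equation}\label{zeta}
\zeta_0=1,\quad\zeta_1=\frac1{6s_c},\quad\zeta_{-n}=(-1)^n\zeta_n,\quad0<\zeta_n<\frac{\zeta_{n-1}}{10}\quad(n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<\sqrt5$, and let $\Phi$ be an eigenvector with wavenumbers $(k_1,k_3)$ and $\re\sigma\geq0$. Its second component $v$ is not zero, since otherwise $\Phi\cdot\nabla u_*=0$ and the energy identity gives $\re\sigma\leq-1$. In particular, $(k_1,k_3)\neq(0,0)$. Since $U''=-4U$ and $W''=-W$, the Orr-Sommerfeld equation for $v$ is
\[
(\sigma-\Delta)(-\Delta)v+ik_1U(-\Delta-4)v+ik_3W(-\Delta-1)v=0.
\]
Let $v_l$ be the coefficient of the mode $(k_1,l,k_3)$, and put $\lambda_l=k_1^2+l^2+k_3^2$ and $z_l=(\lambda_l-4)v_l$. The first two terms of the equation have the coefficients
\[
\lambda_l(\sigma+\lambda_l)v_l+k_1s(z_{l+2}-z_{l-2}).
\]

Suppose that $k_3\neq0$. Multiply by $(-\Delta-1)\bar v$, integrate, and take real parts. The term containing $W$ disappears. With $E_l=\lambda_l^2(\lambda_l-1)\geq0$, we get
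\[
\sum_lE_l|v_l|^2\leq12|k_1|s\sum_l|l+1|\,|v_l|\,|v_{l+2}|.
\]
For $k_1\neq0$ and $l\geq0$, we have $E_l\geq4k_1^2$ and
\[
E_{l+2}\geq(l^2+4l+6)^2(l^2+4l+5)\geq180(l+1)^2.
\]
By the symmetry $l\mapsto-2-l$, the bound $E_lE_{l+2}\geq720k_1^2(l+1)^2$ holds for all $l$, and it is trivial for $k_1=0$. So the right side above is at most $(s/\sqrt5)\sum_lE_l|v_l|^2$, and both sides vanish. This leaves only $k_1=0$ and $-\Delta v=v$, which gives $\sigma=-1$, a contradiction.

Thus $k_3=0$, and we may assume that $k_1>0$. If $k_1\geq2$, then $\lambda_l\geq4$. Multiplying by $\bar z_l$, summing and taking real parts gives $z=0$, and hence $\sigma=-4$, again a contradiction. So $k_1=1$, and the even and odd values of $l$ decouple. For odd $l$, multiplication by $\operatorname{sign}(\lambda_l-4)\bar z_l$ gives
\[
\sum_{l\text{ odd}}\frac{\lambda_l^2}{|\lambda_l-4|}|z_l|^2\leq2s\big(|z_1z_3|+|z_{-1}z_{-3}|\big)\leq\sum_\pm\big(|z_{\pm1}|^2+5|z_{\pm3}|^2\big).
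\]
The weights on the left are $2$ for $l=\pm1$ and $50/3$ for $l=\pm3$, so the odd part vanishes.

We are left with $\zeta_n=z_{2n}$, which satisfies
\[
d_n\zeta_n+s(\zeta_{n+1}-\zeta_{n-1})=0,\qquad d_n=\frac{K_n(K_n+\sigma)}{K_n-4}.
\]
For $n\neq0$ we have $\re d_n>22$, and the off-diagonal part of the system is skew. So, for each $j\geq1$, its matrix restricted to $\{n\geq j\}$ has an inverse of norm at most $1/22$ in $\ell^2$. The first diagonal entry $g_j(\sigma,s)$ of this inverse satisfies $g_j=1/(d_j+s^2g_{j+1})$, and it is positive for $\sigma=0$. Solving on the two half-lines, we find $\zeta_n=sg_n\zeta_{n-1}$ for $n\geq1$, and $\zeta_{-n}=(-1)^n\zeta_n$. Since $d_0=-(1+\sigma)/3$, the equation for $n=0$ becomes
\begin{equation}\label{char}
\sigma=6s^2g_1(\sigma,s)-1.
\end{equation}
For $\sigma=0$ this reads $6s^2=25+s^2g_2$. As $0<g_2\leq1/22$, there is a solution $s_c$ in the stated range, and \eqref{zeta} follows. Moreover, $|\partial_\sigma d_n|\leq5$, so $|\partial_\sigma(6s_c^2g_1)|\leq126/22^2<1$ on the half-plane $\re\sigma\geq0$. Hence \eqref{char} has no other root there.

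The sequence $\phi_n^*=(-1)^n\zeta_n$ is a left null vector of $\mL$ for the pairing $\langle\phi^*,\psi\rangle=\sum_n\phi_n^*\psi_n$. By \eqref{zeta},
\begin{equation}\label{norm}
\mathfrak m:=\langle\phi^*,-\Delta\phi\rangle=-\frac13+2\sum_{n\geq1}(-1)^n\frac{K_n}{K_n-4}\zeta_n^2<0.
\end{equation}
So the planar eigenvalue is algebraically simple. The same holds in three dimensions, because the operator $-\Delta+U\partial_1$ acting on the third component is invertible.
\end{proof}

For $(s,\tau)$ near $(s_c,0)$, the simple planar eigenvalue with $k_1=1$ continues to an analytic function $\sigma(s,\tau)$. We denote the continued right and left eigenvectors, and the pairing \eqref{norm}, by the same letters. At a point where $\sigma=i\Omega$, the cubic coefficient in the amplitude equation $\dot a=\sigma a+\ell|a|^2a+\cdots$ is given by the usual formula (see \cite{HI})
\begin{equation}\label{landau}
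\begin{gathered}
\ell=-\frac{I_0+I_2}{\mathfrak m},\qquad I_0=\langle\phi^*,Q(\phi,\chi^0)\rangle,\qquad I_2=\langle\phi^*,Q(\bar\phi,\chi)\rangle,\\
\mL\chi^0=-Q(\phi,\bar\phi),\qquad(\mL-2i\Omega\Delta)\chi=-\tfrac12Q(\phi,\phi).
\end{gathered}
\end{equation}
Here $\chi^0$ has $k_1=0$ and $\chi$ has $k_1=2$. By Lemma \ref{spectrum}, $\mL$ is invertible for these wavenumbers. So \eqref{landau} makes sense at $(s_c,0)$ and depends continuously on the parameters.

\begin{lemma}\label{coeff}
At $(s,\tau)=(s_c,0)$ we have $\partial_s\sigma>0$, $\partial_\tau\sigma\in i\R\setminus\{0\}$, and $\ell<0$.
\end{lemma}

\begin{proof}
We use throughout that $|\zeta_n|\leq10^{-|n|}$, $\zeta_1^2>1/151.2$ and $|K_n-4|\geq1$. If $\xi$ has coefficients $\xi_m$ at the modes $(0,2m)$, then \eqref{Q} gives
\[
\langle\phi^*,Q(\phi,\xi)\rangle=\sum_m2m\,\xi_mT_m,\qquad T_m=\sum_n(4m^2-K_{n-m})\,\phi_n^*\,\phi_{n-m},
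\]
and $T_{-m}=(-1)^mT_m$. Taking $\xi=\cos2x_2$ and $\xi=\sin4x_2$, we get
\[
\partial_s\sigma=-2T_1/\mathfrak m,\qquad\partial_\tau\sigma=4iT_2/\mathfrak m.
\]
For $m\geq1$, the $n$-th term of $T_m$ is at most $4m^210^{-|n|-|n-m|}$ in absolute value. In $T_2$ we apply this bound to all $n\notin\{0,1,2\}$. We obtain
\begin{align*}
T_1&=2\sum_{n\geq1}(-1)^{n-1}\zeta_n\zeta_{n-1}\geq1.98\,\zeta_1,\\
T_2&\geq11\zeta_1^2-5\zeta_2-\frac{\zeta_2}{13}-0.004>0.072-0.051-0.004>0.
\end{align*}
This proves the first two claims.

The coefficient of $\chi^0$ at $(0,2m)$ is $-S_m/(8m^3)$, where
\[
S_m=\sum_n\phi_n(\zeta_{n-m}-\zeta_{n+m}).
\]
We have $S_{-m}=-S_m$, and the substitution $n\mapsto-n$ shows that $S_m=0$ for even $m$. Hence
\[
I_0=-\sum_{m>0\text{ odd}}\frac{S_mT_m}{2m^2}.
\]
All terms of $S_1$ are positive, and those with $|n|\leq1$ give $S_1\geq\frac23\zeta_1+2\zeta_1(1-\zeta_2)\geq2.64\,\zeta_1$. For $m\geq3$ we have $|T_m|\leq4m^2(m+2)10^{-m}$, and also $|S_m|\leq6\cdot10^{-m}$, because $\sum_n|K_n-4|^{-1}<3$. Therefore
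\begin{equation}\label{I0}
I_0\leq-2.61\,\zeta_1^2+10^{-4}<-0.017.
\end{equation}

Now let $\chi_m$ be the coefficient of $\chi$ at $(2,2m)$, which is real, and put $X_m=4m^2\chi_m$. By \eqref{Q},
\[
(4+4m^2)^2\chi_m+2s_c(X_{m+1}-X_{m-1})=-h_m,\qquad I_2=\sum_mh_m^*\chi_m,
\]
where
\[
h_m=4m\!\!\sum_{n+n'=m}\!\!(n'-n)^2\phi_n\phi_{n'},\qquad h_m^*=2\!\!\sum_{n+n'=m}\!\!(n'-n)(4m^2+4-K_{n'})\phi_n^*\phi_{n'}.
\]
By the symmetry in \eqref{zeta}, $h_0=h_0^*=0$, and $|h_m|$ and $|h_m^*|$ are even in $m$. Multiply the equation by $X_m$ and sum. Since $(4+4m^2)^2\geq64m^2$, this gives $\|X\|_{\ell^2}\leq\|h\|_{\ell^2}/16$. Thus
\[
|I_2|\leq\frac1{32}\Big(\sum_{m\geq1}|h_m|\Big)\Big(\sum_{m\geq1}\frac{|h_m^*|}{m^2}\Big).
\]
We group the pairs $(n,n')$ with $n+n'\geq1$ and $n\neq n'$ according to $r=|n|+|n'|$. The two pairs with $r=1$ together contribute $-\frac83\zeta_1$ to $h_1$ and $\frac43\zeta_1$ to $h_1^*$. For the pairs with $r\geq2$ we have $|K_n-4|\,|K_{n'}-4|\geq r^2$. So each of them contributes at most $4r10^{-r}$ to the first sum and at most $10r10^{-r}$ to the second. There are two such pairs for $r=2$ and at most $2r$ for $r\geq3$, and
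\[
4\cdot10^{-2}+\sum_{r\geq3}2r^210^{-r}<0.062.
\]
Consequently,
\[
|I_2|\leq\frac{(0.267+0.248)(0.134+0.62)}{32}<0.013.
\]
With \eqref{I0} and \eqref{norm}, this gives $\ell<0$.
\end{proof}

We use the Hopf Bifurcation Theorem in the following form (see \cite{HI,H}). Suppose that, as $s$ increases through $s_0$, a pair of simple eigenvalues crosses the imaginary axis at $\pm i\Omega\neq0$ with positive speed. Suppose also that the rest of the spectrum lies in the open left half-plane, and that $\re\ell<0$. Let $\Phi$ be the eigenvector for $i\Omega$. Then, for $s$ slightly larger than $s_0$, there is a periodic solution of period $2\pi/\omega$, with $\omega$ close to $\Omega$, such that
\begin{equation}\label{hopf}
u(t)=u_*+2a\re(e^{i\omega t}\Phi)+O(a^2)\quad\text{in }V,\qquad a\asymp(s-s_0)^{1/2}.
\end{equation}
Its orbit is hyperbolic, attracts a neighborhood in $V$ at a uniform exponential rate, and persists under small changes of the force in $H$.

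\begin{proposition}\label{orbit}
There are integers $l_*$ and $K_*$ with the following property. For every $G>0$ there are $s,\tau,\eta\in[-3,3]$ such that the force \eqref{force} belongs to $P_{K_*}H$ and has a hyperbolic attracting periodic solution $u$, whose mean enstrophy $D$ satisfies
\begin{equation}\label{exceed}
\frac{G^2}2<D<\max_t\|P_{K_*}u(t)\|^2.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{coeff} and the Implicit Function Theorem, there is a curve $s(\tau)=s_c+O(\tau^2)$ on which $\sigma=i\Omega(\tau)$ is imaginary. For small $\tau\neq0$, we have on this curve $\Omega\neq0$, $\re\partial_s\sigma>0$ and $\re\ell<0$.

The three-dimensional eigenvector is $\Phi=(\Phi',\Theta)$, where $\Phi'=(\partial_2\phi,-\partial_1\phi)$ and
\[
(i\Omega-\Delta+U\partial_1)\Theta=-\Phi'\cdot\nabla W.
\]
Put $W_0=\sin x_2$ and $W_1=\cos(x_1+l_*x_2)$, and let $\Theta_0$ and $\Theta_1$ be the solutions with $W$ replaced by $W_0$ and $W_1$. Then $\Theta=G\Theta_0+\eta\Theta_1$. The fields $\Phi'$ and $\Theta_0$ have $k_1=1$, while $\Theta_1$ has $k_1\in\{0,2\}$. Hence
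\[
\ipv{u_*,\Phi}=G\eta\,c(\tau),\qquad c(\tau)=\ipv{W_1,\Theta_0}+\ipv{W_0,\Theta_1}.
\]
The function $c$ is continuous and does not depend on $G$ or $\eta$. Let $h=\Phi'\cdot\nabla W_0$, which is not zero. At $\tau=0$ we have $\Omega=0$, and the equations for $\Theta_0$ and $\Theta_1$ give
\[
\ipv{W_1,\Theta_0}=-\int W_1(h+U\partial_1\Theta_0),\qquad\ipv{W_0,\Theta_1}=-\int W_0\,\Phi'\cdot\nabla W_1=\int W_1h.
\]
Thus $c(0)=-i\int W_1U\Theta_0$. The function $U\Theta_0$ is not zero and has $k_1=1$. So we can fix $l_*$, independently of $G$, such that $c(0)\neq0$. With $K_*=|l_*|+5$, both $u_*$ and the force \eqref{force} belong to $P_{K_*}H$.

Given $G$, choose $\tau\neq0$ and $\eta\neq0$ small, and let $s_0=s(\tau)$. By Lemma \ref{spectrum} and perturbation of the spectrum, the eigenvalues $\pm i\Omega$ are simple and all others have negative real part. The planar components of flows independent of $x_3$ obey closed equations. Hence the crossing speed and the cubic coefficient of the three-dimensional problem are the planar ones. We therefore obtain the attracting periodic solutions \eqref{hopf}, with $\ipv{u_*,\Phi}\neq0$.

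Since $P_{K_*}u_*=u_*$, both $\|u(t)\|^2$ and $\|P_{K_*}u(t)\|^2$ have the form
\[
\|u_*\|^2+4a\re\big(e^{i\omega t}\ipv{u_*,\Phi}\big)+O(a^2).
\]
It follows that $D=\|u_*\|^2+O(a^2)$, and that the maximum in \eqref{exceed} equals $D+4a|\ipv{u_*,\Phi}|+O(a^2)$. Also, $\|u_*\|^2\geq G^2/2+8s^2$. So \eqref{exceed} holds for small $a$.
\end{proof}

It remains to return to the Galerkin systems.

\begin{theorem}\label{example}
There are constants $K_*$ and $C$ with the following property. For every $\nu\in(0,1]$ there are a force $f_\nu\in P_{K_*}H$, with
\[
|f_\nu-(0,0,\sin x_2)|\leq C\nu^2,
\]
and a nonempty open set $\mathcal O\subset V$ for which the following holds. For each large $N$, let $\mu_N$ be any limit point of the time averages of a solution of \eqref{INS} starting in $\mathcal O\cap P_NH$. Then
\begin{itemize}
\item[(i)] no subsequence of $(\mu_N)$ has the equivalence property at level $K_*$;
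\item[(ii)] $k_\nu\geq1/(2\nu)$ for all large $N$.
\end{itemize}
Every force in some neighborhood of $f_\nu$ in $H$ also admits such a set $\mathcal O$. In particular, the equivalence conjecture is false.
\end{theorem}

\begin{proof}
Apply Proposition \ref{orbit} with $G=\nu^{-2}$ and rescale by \eqref{scale}. In view of \eqref{force}, we obtain a force $f_\nu$ as stated. It has a hyperbolic attracting periodic orbit $\Gamma$, whose mean enstrophy $D$ satisfies
\begin{equation}\label{final}
\frac1{2\nu^2}<D<\max_{u\in\Gamma}\|P_{K_*}u\|^2.
\end{equation}
The orbit and these strict inequalities persist for nearby forces, and we use nothing else.

Let $S(t)$ and $S_N(t)$ be the solution operators of \eqref{NS} and \eqref{INS}. Let $\mathcal O$ be the $r$-neighborhood of $\Gamma$ in $V$, with $r$ so small that $\dist_V(S(t)u,\Gamma)\leq C'e^{-ct}$ for all $u\in\mathcal O$ and $t\geq0$. For each $T>0$,
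\[
\sup_{u\in\mathcal O\cap P_NH}\ \sup_{T\leq t\leq2T}\|S_N(t)u-S(t)u\|\to0\qquad\text{as }N\to\infty.
\]
This is the standard convergence of Galerkin approximations to strong solutions. Indeed, as long as $S_N(t)u$ stays bounded in $V$, the error tends to zero in $H$ and both solutions are bounded in $D(A)$ away from $t=0$. Interpolation then gives convergence in $V$, which allows the bound in $V$ to be continued.

Given $\delta\in(0,r)$, choose $T$ with $C'e^{-cT}<\delta/2$. For large $N$, every solution of \eqref{INS} starting in $\mathcal O$ is within $\delta$ of $\Gamma$ for $T\leq t\leq2T$, and then for all $t\geq T$ by iteration. So the supports of the $\mu_N$ approach $\Gamma$ in $V$. By Proposition \ref{limit}, every limit point of $(\mu_N)$ is an invariant measure on $\Gamma$. Hence $\mu_N$ converges to the time average $\mu$ over $\Gamma$, and $D_N\to D$.

The first inequality in \eqref{final} now gives (ii). The second shows that $\|P_{K_*}u\|^2>D$ on a set of positive $\mu$-measure, so (i) follows from Lemma \ref{oneside}. Finally, $\mathcal O\cap P_NH$ has positive volume for large $N$, so these are statistics to which the equivalence conjecture applies.
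\end{proof}

\section{Conclusions}

The reversible and the irreversible Navier-Stokes ensembles do not become equivalent when the cutoff is removed at fixed viscosity. For an open dense set of forces, equivalence is possible only if the limiting statistics are concentrated on steady states. It fails for open sets of forces and initial data at arbitrarily small viscosity, on modes far below the Kolmogorov wavenumber. The argument uses only the conservation of enstrophy, so it applies to every thermostat that conserves this quantity.

The proof also shows where the analogy with the thermodynamic limit breaks down. In a large equilibrium system, a local observable involves a vanishing fraction of the conserved energy. In a viscous flow with bounded enstrophy, a fixed finite set of modes carries almost all of the enstrophy, however large the cutoff. The constraint therefore remains visible in the limit.

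Our results concern exact equality of the limiting averages, and the discrepancy in Theorem \ref{example} may be small. They are compatible with the approximate agreement at large scales reported in \cite{JC,MBCGL}. Whether that agreement becomes exact as $\nu\to0$, for a fixed force and a fixed observable, remains open.

\begin{thebibliography}{99}

\bibitem{AK} G. Arioli and H. Koch, A Hopf bifurcation in the planar Navier-Stokes equations, arXiv:2009.12762.

\bibitem{BBLV} J. B. van den Berg, M. Breden, J.-P. Lessard and L. van Veen, Spontaneous periodic orbits in the Navier-Stokes flow, arXiv:1902.00384.

\bibitem{BR} A. C. Bronzi and R. M. S. Rosa, On the convergence of statistical solutions of the 3D Navier-Stokes-$\alpha$ model as $\alpha$ vanishes, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 19--49.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

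\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{FRT} C. Foias, R. M. S. Rosa and R. Temam, Properties of time-dependent statistical solutions of the three-dimensional Navier-Stokes equations, \emph{Ann. Inst. Fourier} 63 (2013), 2515--2573.

\bibitem{FT77} C. Foias and R. Temam, Structure of the set of stationary solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 30 (1977), 149--164.

\bibitem{FT79} C. Foias and R. Temam, Some analytic and geometric properties of the solutions of the evolution Navier-Stokes equations, \emph{J. Math. Pures Appl.} 58 (1979), 339--368.

\bibitem{G96} G. Gallavotti, Equivalence of dynamical ensembles and Navier-Stokes equations, \emph{Phys. Lett. A} 223 (1996), 91--95.

\bibitem{G19} G. Gallavotti, Navier-Stokes equation: irreversibility turbulence and ensembles equivalence, arXiv:1902.09610.

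\bibitem{G20} G. Gallavotti, Ensembles, turbulence and fluctuation theorem, \emph{Eur. Phys. J. E} 43 (2020), 37.

\bibitem{G22} G. Gallavotti, Navier-Stokes and equivalence conjectures, arXiv:2211.02961.

\bibitem{G25} G. Gallavotti, \emph{Nonequilibrium and Irreversibility}, arXiv:2501.12426.

\bibitem{HI} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.

\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JC} A. Jaccod and S. Chibbaro, Constrained reversible system for Navier-Stokes turbulence, \emph{Phys. Rev. Lett.} 127 (2021), 194501.

\bibitem{MBCGL} G. Margazoglou, L. Biferale, M. Cencini, G. Gallavotti and V. Lucarini, Nonequilibrium ensembles for the three-dimensional Navier-Stokes equations, \emph{Phys. Rev. E} 105 (2022), 065110.

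\bibitem{MM} M. Matsuda and S. Miyatake, Bifurcation analysis of Kolmogorov flows, \emph{Tohoku Math. J.} 54 (2002), 329--365.

\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, \emph{J. Appl. Math. Mech.} 25 (1961), 1700--1705.

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991), 579--616.

\bibitem{SJ} Z.-S. She and E. Jackson, Constrained Euler system for Navier-Stokes turbulence, \emph{Phys. Rev. Lett.} 70 (1993), 1255--1258.

\bibitem{SDNKT} V. Shukla, B. Dubrulle, S. Nazarenko, G. Krstulovic and S. Thalabard, Phase transition in time-reversible Navier-Stokes equations, \emph{Phys. Rev. E} 100 (2019), 043104.

\bibitem{TZ} J. Tian and B. Zhang, On solutions of the 2D Navier-Stokes equations with constant energy and enstrophy, arXiv:1507.01142.

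\bibitem{VF} M. I. Vishik and A. V. Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\bibitem{Y} V. I. Yudovich, Example of the generation of a secondary stationary or periodic flow when there is loss of stability of the laminar flow of a viscous incompressible fluid, \emph{J. Appl. Math. Mech.} 29 (1965), 527--544.

\end{thebibliography}

\end{document}
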